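# Constant-factor approximation of MinCostCSP and conservative valued CSPs: a complete dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kozik and Živný classified the constant-factor approximability of MinCostCSP(**A**) for structures **A** with a conservative majority polymorphism, and left the general case open. We classify all finite structures and, more generally, all conservative general-valued constraint languages. The criterion is decidable and the algorithm is deterministic. As in the majority case, part of the hardness side assumes the Unique Games Conjecture.

## 1. Introduction

A *valued language* Γ on a finite set $A$ is a finite set of functions $\psi:A^r\to\mathbb Q_{\ge0}\cup\{\infty\}$. An instance of VCSP(Γ) asks for an assignment $s:V\to A$ minimizing $\sum_e w_e\psi_e(s(\mathbf x_e))$. Here $\psi_e\in\Gamma$, the scope $\mathbf x_e$ is a tuple of variables, $w_e\in\mathbb Q_{\ge 0}$, and $0\cdot\infty=\infty$. The language is *conservative* if it contains all unary $\{0,1\}$-valued functions.

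The problem MinCostCSP(**A**) asks for a solution of a CSP(**A**) instance that minimizes a sum of unary costs. It is the case where Γ consists of the $\{0,\infty\}$-valued functions expressing the relations of **A**, together with all unary $\{0,1,\infty\}$-valued functions.

An operation is *conservative* if it always returns one of its arguments. An operation of arity at least 3 is *near-unanimity* (NU) if it returns $a$ whenever all but at most one of its arguments equal $a$. A ternary NU operation is a *majority*. For $p\ge2$, the problem cUG($p$) asks to label the vertices of a digraph by $\mathbb Z_p$, minimizing the number of arcs along which the label does not increase by 1.

### Previous results

Exact solvability was classified by Takhanov [T] for MinCostCSP and by Kolmogorov and Živný [KoZ] for conservative VCSPs. Constant-factor approximability of MinCostCSP was classified for Boolean structures in [KSTW], and for reflexive and irreflexive graphs in [HMNR].

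DeHaan, Huang and Lee [DHL] proved that a conservative NU polymorphism is necessary unless P = NP. They also proved that the dual discriminator is sufficient, and that a conservative majority is not sufficient under the Unique Games Conjecture (UGC).

The strongest previous result is the following.

> **Kozik–Živný [KZ].** If **A** has a conservative majority polymorphism, then MinCostCSP(**A**) has a randomized constant-factor approximation, or some cUG($p$) reduces to it.

Their criterion quantifies over all instances.

For Min CSP languages containing equality, Dalmau, Krokhin and Manokaran [DKM] showed that the basic LP has a finite integrality gap exactly when there are Lipschitz distributions on symmetric polymorphisms of all arities. This is an infinite condition, and they obtained algorithms from it in special cases.

### New results

For $\psi\in\Gamma$ put
$$F_\psi=\{t:\psi(t)<\infty\},\qquad Z_\psi=\{t:\psi(t)=0\}.$$
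Let Rel(Γ) be the set of all these relations.

A *selector* is an operation $c(x_1,\dots,x_k;z)$ that preserves every $F_\psi$ and satisfies
$$t_1,\dots,t_k\in Z_\psi,\quad t\in F_\psi\quad\Longrightarrow\quad c(t_1,\dots,t_k;t)\in Z_\psi .$$
If Γ is conservative, then all polymorphisms of Rel(Γ) are conservative, and every selector satisfies $c(x_1,\dots,x_k;z)\in\{x_1,\dots,x_k\}$.

Consider two conditions.

**(NU)** Rel(Γ) has an NU polymorphism.

**(S)** For every $k\ge2$ and all distinct $a_1,\dots,a_k\in A$, some selector $c$ satisfies
$$c(a_1,\dots,a_k;a_1)=c(a_2,\dots,a_k,a_1;a_1).\tag{1}$$

**Theorem 1.** *Let Γ be a conservative valued language.*

1. *If (NU) and (S) hold, then VCSP(Γ) has a deterministic polynomial-time constant-factor approximation.*
2. *If (NU) fails, then it has none unless P = NP.*
3. *If (NU) holds and (S) fails, then cUG($p$) reduces to VCSP(Γ) for some $2\le p\le|A|$, preserving constant-factor approximability. Hence, under the UGC, there is no such approximation unless P = NP.*

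*It is decidable which case holds.*

**Corollary 2.** *Assume the UGC and P ≠ NP, and let **A** be any finite relational structure. Then MinCostCSP(**A**) has a constant-factor approximation if and only if both of the following hold:*

- ***A** has a conservative NU polymorphism;*
- *for every $k\ge 2$ and all distinct $a_1,\dots,a_k$, it has a polymorphism $c$ satisfying (1) such that $c(x_1,\dots,x_k;z)\in\{x_1,\dots,x_k\}$ for all arguments.*

**Corollary 3.** *Assume the UGC and P ≠ NP, and let Δ be a finite set of relations on $A$ containing all unary relations. Then Min CSP(Δ) has a constant-factor approximation if and only if Δ has an NU polymorphism and symmetric polymorphisms of all arities.*

The "if" directions are unconditional. A proof of the UGC was recently announced by OpenAI (see [KZ]), but we keep it as a hypothesis. Condition (S) is not a system of identities, so it is consistent with Brady's observation in [KZ] that identities cannot describe the boundary.

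**Examples.**

- A conservative semilattice polymorphism gives (S) by ignoring $z$. So a structure with such a polymorphism and a conservative NU polymorphism of any arity is approximable.
- The dual discriminator $\partial(x,y,z)$ equals $z$ if $y=z$, and $x$ otherwise. It gives (S) through $\partial(\cdots\partial(\partial(x_1,x_2,z),x_3,z)\cdots,x_k,z)$.
- The triangle on $\{a,b,t\}$ with a loop at $t$, the hard example of [DHL], violates (S). A selector must alternate between $a$ and $b$ along the path $(a,b,a),(b,a,t),(a,b,t),(b,a,a)$.

**Methods and credit.** From [KZ] we take cyclic Unique Games as the obstruction, the study of arc-consistent subinstances of a well-behaved ambient instance, and the use of random thresholds at geometric scales. Set functions come from [FV, DP], and the goal of a Lipschitz rounding from [DKM]. The main new ingredient is Theorem 5, which constructs such a rounding from a conservative NU operation of any arity and a conservative set function. We make no attempt to optimize the approximation ratio.

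## 2. Results used

**F1** ([BP], [FV]). If a relation is preserved by a $(d+1)$-ary NU operation, it contains every tuple whose projections to at most $d$ coordinates lie in the corresponding projections of the relation. A finite language with an NU polymorphism has a polynomial-time solvable CSP, including finding a solution.

**F2** ([M]). An algebra with an NU operation has a distributive congruence lattice.

**F3** (Absorption Theorem [BK], special case). Let $B,B'$ be finite algebras, each with one commutative idempotent binary operation. Let $R\subsetneq B\times B'$ be a subuniverse that is connected as a bipartite graph on $B\sqcup B'$. Then one of the two algebras has a proper nonempty absorbing subuniverse $U$. This means that some term operation takes its value in $U$ whenever at most one argument is outside $U$.

**F4** (Loop lemma [BKN, BK], special case). A finite strongly connected digraph of period 1 with an NU polymorphism has a loop.

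**F5** ([DHL]). If a finite relational language has no NU polymorphism, its MinCostCSP has no constant-factor approximation unless P = NP.

**F6** ([KZ, Appendix D], using [R]). Under the UGC, for each $p\geq 2$, cUG($p$) is NP-hard to approximate within any constant factor.

**F7** ([B]). It is decidable whether a finite relational structure has an NU polymorphism.

Condition (S) involves only operations of arity at most $|A|+1$. So F7 gives the decidability claim of Theorem 1.

Throughout, δ is the least positive finite value taken by a function in Γ.

## 3. Hardness

**Proof of Theorem 1(2).** Suppose VCSP(Γ) has a $C$-approximation. Take an instance of MinCostCSP(Rel(Γ)), and let $T$ be the sum of its finite costs. Translate it as follows.

- Express the finite costs by weighted unary functions.
- Replace each constraint $F_\psi$ by ψ with weight 0.
- Replace each constraint $Z_\psi$ by ψ, and each infinite cost by a unary $\{0,1\}$-valued function, all with weights exceeding $CT/\delta$.

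If the original instance is feasible, a $C$-approximate solution of the new instance is feasible and $C$-approximate for the original. Now apply F5. ∎

**Proof of Theorem 1(3).** Suppose (S) fails for $a_1,\dots,a_k$, and put $B=\{a_1,\dots,a_k\}$.

We use a weighted form of the standard indicator instance. Its variables are the elements of $A^{k+1}$. For each $\psi\in\Gamma$ and $t_1,\dots,t_{k+1}\in F_\psi$, apply ψ to the scope whose $i$-th variable is $(t_1[i],\dots,t_{k+1}[i])$. The weight is 1 if $t_1,\dots,t_k\in Z_\psi$, and 0 otherwise. The zero-cost assignments of this gadget are exactly the selectors.

Its terminals are $v=(a_1,\dots,a_k,a_1)$ and $v'=(a_2,\dots,a_k,a_1,a_1)$. Put
$$E=\{(c(v),c(v')):c\text{ a selector}\}\subseteq B^2 .$$
By assumption $E$ has no loop. The first $k$ projections show that $E$ contains the cycle $a_1\to\dots\to a_k\to a_1$. Applying the NU polymorphism to selectors gives a selector, so it preserves $E$.

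By F4, $E$ has period $p\ge2$. Let $B_i$, $i\in\mathbb Z_p$, be its cyclic classes. Fix $\ell\geq 2k$ with $\ell\equiv1\pmod p$, so large that $E^\ell=\bigcup_i B_i\times B_{i+1}$.

Chain $\ell$ copies of the gadget. The endpoint pairs achievable at cost zero are exactly those in $E^\ell$. The last projection is a finite-cost assignment of the gadget with terminal values $(a_1,a_1)$. Any two elements of $B$ are joined by a walk of length $\ell$ in $E\cup\{(a_1,a_1)\}$. So every pair in $B^2$ is achievable at cost at most a constant $C_1$.

Replace each arc of a cUG($p$) instance by a fresh chain. The new optimum is at most $C_1$ times the old one.

Conversely, given an assignment of the new instance, label a vertex $i$ if its value is in $B_i$, and arbitrarily if its value is outside $B$. The chain of each violated arc costs at least δ. This gives the reduction, and F6 completes the proof. ∎

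## 4. Solving arc-consistent instances

Assume (NU) and (S), and let $f$ be the NU polymorphism.

Consider a CSP instance in which each constraint $e$ comes with a function $\psi_e\in\Gamma$ and has relation $Z_{\psi_e}$ or $F_{\psi_e}$. A *guide* is an assignment that maps each scope $\mathbf x_e$ into $F_{\psi_e}$.

Given nonempty sets $B_x\subseteq A$, let $R_e$ be the relation of $e$ intersected with the product of the sets $B_x$ along its scope. The family $(B_x)$ is *arc-consistent* if every $R_e$ projects onto each factor of this product.

**Lemma 4.** *Suppose $(B_x)$ is arc-consistent, and for all $x$ and $a\in B_x$ some guide maps $x$ to $a$. Then there is a solution $s$ with $s(x)\in B_x$ for all $x$.*

This is a relative, for arbitrary arity, of the analysis of binary instances in [KZ]. Steps 2 and 5 follow the pattern of Bulatov's argument for 2-semilattices [Bu].

*Proof.* Pass to a minimal arc-consistent subfamily. If all its sets are singletons, we have a solution. Suppose they are not.

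For a selector $c$ and a guide $z$, the definitions give
$$t_1,\dots,t_k\in R_e\ \Longrightarrow\ c(t_1,\dots,t_k;z(\mathbf x_e))\in R_e.\tag{2}$$

**Step 1: commutative operations.** Consider families of conservative binary operations $\cdot$, one on each $B_x$, that jointly preserve all $R_e$. The first projections form such a family. Choose one with as many commuting pairs as possible.

Suppose $a\cdot b\ne b\cdot a$ in $B_x$. Take a selector with $c(a,b;a)=c(b,a;a)$ and a guide with $z(x)=a$. On each $B_y$ define
$$v*v'=c(v\cdot v',\,v'\cdot v;\,z(y)).$$
This family is conservative and preserves all $R_e$ by (2). It commutes wherever $\cdot$ does, and also on $a,b\in B_x$. This contradicts our choice, so all the operations commute.

**Step 2: strong connectivity.** Write $a\to b$ if $a\cdot b=b$. This makes $B_x$ a tournament with loops. Let $B'_x$ be its unique strong component with no outgoing arcs. Then $B'_x\cdot B_x\subseteq B'_x$.

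For each coordinate of $R_e$, choose a tuple whose entry there lies in the primed set. The product of these tuples has all its entries in the primed sets.

If $t\in R_e$ has all entries in the primed sets and $t[i]\to b$, multiply $t$ by a tuple with $i$-th entry $b$. The result has all entries in the primed sets and has $i$-th entry $b$. Hence $(B'_x)$ is arc-consistent. By minimality, every $B_x$ is strongly connected.

**Step 3: independent quotients.** Regard $B_x$ and $R_e$ as algebras with the operations $\cdot$ and $f$. Let $R$ be one of these algebras.

> *Claim.* Let η be a congruence of $R$, and let $\beta_1,\dots,\beta_s$ be distinct maximal congruences, none containing η. If $R/\eta$ and all $R/\beta_i$ are strongly connected tournaments, then the map $R\to R/\eta\times\prod_iR/\beta_i$ is onto.

We use induction on $s$, the case $s=0$ being trivial. Put $\eta'=\eta\wedge\beta_1\wedge\dots\wedge\beta_{s-1}$. By F2, $\eta'\vee\beta_s$ is the full congruence. So the image of $R$ in $R/\eta'\times R/\beta_s$ is connected as a bipartite graph.

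By induction, $R/\eta'$ is a product of strongly connected tournaments. Thus both factors are strongly connected under $\to$.

If $a\to b$, then $\{a,b\}$ is a semilattice under $\cdot$. Hence any subuniverse that absorbs by a term in $\cdot$ and contains $a$ also contains $b$. So neither factor has a proper nonempty absorbing subuniverse with respect to $\cdot$, and F3 proves the claim.

In particular, each $B_x$ with $|B_x|>1$ has a unique maximal congruence $\xi_x$. Otherwise it would map onto a product of two nontrivial tournaments. Such a product is not conservative: if $a\to b$ and $a'\to b'$, then $(a,b')\cdot(b,a')=(b,b')$.

**Step 4: cycles act trivially.** Fix a constraint $e$ with scope $(x_1,\dots,x_r)$. Let $\eta_i$ be the kernel of the $i$-th projection of $R_e$. If $|B_{x_i}|>1$, let $\beta_i$ be the unique maximal congruence containing $\eta_i$.

Call positions $i,j$ *tied* if $\beta_i=\beta_j$. In that case $R_e$ induces a bijection $B_{x_i}/\xi_{x_i}\to B_{x_j}/\xi_{x_j}$. We claim that the composition π of such bijections along any closed walk, from $x$ to $x$, is the identity.

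Let $E\subseteq B_x^2$ be the composition of the corresponding binary projections of the relations $R_e$. Every element has an $E$-successor, and $E$ acts on $\xi_x$-classes as π.

Suppose π moves a class. Following $E$ from that class, we find a cycle of distinct elements $a_1,\dots,a_k$, all in moved classes, with $k\ge2$. Take a selector satisfying (1) and a guide with $z(x)=a_1$.

For each of the $k$ arcs of the cycle, choose witnessing tuples along the walk. Applying (2) at each step of the walk gives
$$\bigl(c(a_1,\dots,a_k;a_1),\ c(a_2,\dots,a_k,a_1;a_1)\bigr)\in E .$$
This is a loop at some $a_i$, although the class of $a_i$ is moved. The contradiction shows that π is the identity.

**Step 5: shrinking.** By Step 4 we can choose a $\xi_x$-class $B''_x$ for every non-singleton $B_x$, consistently with all the bijections. For singletons put $B''_x=B_x$.

Fix $e$, a position $j$, and $a\in B''_{x_j}$. Apply the claim of Step 3 with $\eta=\eta_j$ and the distinct congruences $\beta_i$ not containing $\eta_j$. Tied positions prescribe the same class of $R_e$. So we get a tuple with $j$-th entry $a$ that lies in the chosen classes at all these positions.

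Every remaining position has a singleton domain or is tied to $j$, so the tuple lies in the chosen class there as well. Thus $(B''_x)$ is a smaller arc-consistent family, a contradiction. ∎

## 5. The rounding theorem

In this section $D$ is a set of size $q$ with two pieces of structure:

- a conservative NU operation $f$ of arity $d+1\ge3$;
- a *choice function* φ, which assigns an element $\phi(S)\in S$ to each nonempty $S\subseteq D$.

A relation on $D$ is *invariant* if it is preserved by $f$ and by all operations $(x_1,\dots,x_s)\mapsto\phi(\{x_1,\dots,x_s\})$. Invariant relations include equality and are closed under conjunction and projection.

For probability distributions on $D$, write $\|\lambda-\lambda'\|=\max_S|\lambda(S)-\lambda'(S)|$.

For an integer $M$, a *digit array* is a family $u=(u_{k,j})_{k\ge0,\,j\ge1}$ with entries in $\{0,\dots,M-1\}$. A *pattern* prescribes the values of finitely many digits, and it *occurs* in $u$ if $u$ has those values. Probabilities refer to independent uniform digits.

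**Theorem 5.** *There are constants $M\geq 2$ and $C$, maps $\rho_{u,K}$ from distributions on $D$ to $D$, and lists of patterns $\mathcal P(\lambda,k)$ not depending on $u$, with the following properties.*

**(a)** *If μ is a distribution on an invariant relation $R$, with marginals $\mu_1,\dots,\mu_r$, then $(\rho_{u,K}(\mu_1),\dots,\rho_{u,K}(\mu_r))\in R$.*

**(b)** *If $0\le k<K$, no pattern of $\mathcal P(\lambda,k)$ occurs in $u$, and $\|\lambda-\lambda'\|\le M^{-k}/2$, then $\rho_{u,K}(\lambda)=\rho_{u,K}(\lambda')$.*

**(c)** *The probabilities of the patterns in $\mathcal P(\lambda,k)$ sum to at most $CM^{-k}$.*

**(d)** *For rational λ, the list $\mathcal P(\lambda,k)$ is computable in time $2^{O(k)}$ times a polynomial in the size of λ.*

We build the rounding in stages, with stage $k$ seeing masses to precision about $M^{-k}$. At each stage every threshold is replaced by $n$ nearby thresholds, and the outcomes are combined by an operation $G$. Near-unanimity lets $G$ ignore very small masses. Conservativity lets us arrange that only one of the $n$ thresholds continues to matter. This prevents the loss of a constant factor per stage.

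### 5.1 Submeasures

A *submeasure* on a finite set $X$ is a monotone subadditive function $h:2^X\to\mathbb Z_{\ge0}$ with $h(\emptyset)=0<h(X)$. Its *support* is $\{x:h(\{x\})>0\}$. It is determined by its values on subsets of its support.

The *image* of $h$ under a map π is $S\mapsto h(\pi^{-1}S)$. The *marginals* of a submeasure on a relation are its images under the coordinate projections.

**Lemma 6 (gluing).** *Suppose submeasures $h$ on $X$ and $h'$ on $X'$ have the same image under maps $\pi:X\to Y$ and $\pi':X'\to Y$. Then there is a submeasure on $\{(x,x'):\pi x=\pi'x'\}$ with marginals $h$ and $h'$.*

*Proof.* Put
$$H(T)=\min\{h(S)+h'(S'):T\subseteq(S\times X')\cup(X\times S')\}.$$
This function is monotone and subadditive.

Let $T$ be the set of all pairs whose first entry lies in $U\subseteq X$. Clearly $H(T)\le h(U)$. If $(S,S')$ covers $T$, then $S'\supseteq\pi'^{-1}\pi(U\setminus S)$. Hence
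$$h'(S')\ge h(\pi^{-1}\pi(U\setminus S))\ge h(U\setminus S),$$
and so $h(S)+h'(S')\ge h(U)$. The other marginal is symmetric. ∎

Let $g$ be a partial map from submeasures on $D$ to $D$. Call $g$ *sound for* a relation $R$ if $(g(h_1),\dots,g(h_r))\in R$ whenever $h_1,\dots,h_r\in\operatorname{dom}g$ are the marginals of a submeasure on $R$. Call $g$ *sound* if it is sound for all invariant relations.

**Lemma 7 (extension).** *A partial map $g$ that is sound for all invariant relations of arity at most $d$ extends to a total sound map.*

*Proof.* By F1, $g$ is sound.

A *test* for $h$ consists of an invariant relation $Q$ and a submeasure on it with marginals $h,h'_1,\dots,h'_s$, where $s\ge0$ and all $h'_i\in\operatorname{dom}g$. An element α *passes* the test if $(\alpha,g(h'_1),\dots,g(h'_s))\in Q$. Let $U(h)$ be the set of elements that pass all tests for $h$.

Let $h_1,\dots,h_r$ be the marginals of a submeasure on an invariant relation $R$. We claim that $T=R\cap\prod_iU(h_i)$ is nonempty and projects onto each $U(h_i)$.

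For each $i$ and each $\beta\notin U(h_i)$, choose a test $Q_{i,\beta}$ that β fails. Using fresh variables $\mathbf y_{i,\beta}$, form the invariant relation
$$Q(\mathbf x,\mathbf y)=R(\mathbf x)\wedge\bigwedge_{i,\beta}Q_{i,\beta}(x_i,\mathbf y_{i,\beta}).$$
By repeated use of Lemma 6, $Q$ carries a submeasure with all the given marginals.

Let $\mathbf b$ list the values of $g$ on the marginals at $\mathbf y$. If $Q(\mathbf x,\mathbf b)$ holds, then $\mathbf x\in T$. Such an $\mathbf x$ exists, because $g$ is sound for the projection of $Q$ to $\mathbf y$. (If $\mathbf y$ is empty, use that $Q$ is nonempty.)

Moreover, the projection of $Q$ to $(x_i,\mathbf y)$ is a test for $h_i$. So $x_i$ can be chosen to be any element of $U(h_i)$. This proves the claim.

Taking $R=D$ shows that every $U(h)$ is nonempty. By the claim, the total map $h\mapsto\phi(U(h))$ is sound. For $h\in\operatorname{dom}g$, the equality test gives $U(h)=\{g(h)\}$, so this map extends $g$. ∎

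### 5.2 The construction

**Lemma 8.** *For every $m$ there is a conservative operation $G$, of some arity $n$, that preserves all invariant relations and has the following properties.*

**(G1)** *If all but at most $m$ arguments equal α, the value is α.*

**(G2)** *For $\alpha\ne\beta$ there is $i(\alpha,\beta)\in\{1,\dots,n\}$ such that $G(\alpha^j,\beta^{n-j})$ is α for $j\ge i(\alpha,\beta)$, and β otherwise. Here exponents denote repetition.*

*Proof.* Compose $f$ along a complete $(d+1)$-ary tree of depth $\ell\geq 1$, where $2^\ell>m$. Call the result $G_0$ and its arity $n_0$. If its value differs from α, then at least $2^\ell$ of its arguments do.

Put $n=2n_0$ and
$$G(x_1,\dots,x_n)=\phi\bigl(\{G_0(x_{s+1},\dots,x_{s+n_0}):0\le s\le n_0\}\bigr).$$
Only (G2) needs checking. On input $(\alpha^j,\beta^{n-j})$, the function φ is applied to
$$U_j=\{G_0(\alpha^i,\beta^{n_0-i}):\max(0,j-n_0)\le i\le\min(j,n_0)\}.$$
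These sets satisfy
$$\{\beta\}=U_0\subseteq\dots\subseteq U_{n_0}=\{\alpha,\beta\}\supseteq\dots\supseteq U_n=\{\alpha\}.$$
So $\phi(U_j)$ changes exactly once. ∎

Fix $G$ and $n$ for $m=3d\,2^q$, and put
$$\kappa=6dq\ge12,\qquad W=11\cdot2^q,\qquad M=2\kappa n^2W^2 .$$

Fix a digit array $u$. For $k\ge0$, $1\le i\le n$ and $j\ge1$, define the *$i$-th child* of $j$ at stage $k$ by
$$\theta_{k,i}(j)=M(j-2)+u_{k,j}-i\kappa .$$
This is strictly increasing in $j$, and
$$M(j-3)\le\theta_{k,i}(j)<M(j-1),\qquad \theta_{k,i}(j)+\theta_{k,i}(j')\le\theta_{k,i}(j+j').\tag{3}$$

Put $\sigma_{k,i}(0)=0$. For an integer $y\ge1$, let $\sigma_{k,i}(y)$ be the least $j\geq1$ with $y\le\theta_{k,i}(j)$. Thus, for $y,j\ge1$,
$$\sigma_{k,i}(y)\le j\iff y\le\theta_{k,i}(j).\tag{4}$$

By (3), $\sigma_{k,i}$ is monotone and subadditive. So composing a submeasure $h$ with it gives a submeasure $\sigma_{k,i}h$ with the same support. This operation commutes with taking marginals.

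Also by (3), $|\sigma_{k,i}(y)-y/M|\le4$. Therefore, for integers $y\ge0$ and real $t$,
$$|y-Mt|\le5+\kappa\ \Longrightarrow\ |\sigma_{k,i}(y)-t|\le 9/2.\tag{5}$$

A *trimming* of $h$ is a submeasure $h'$ with $h-\kappa\le h'\le h$ such that $h'(\{\alpha\})=0$ whenever $h(\{\alpha\})\le6$. If $h(D)>\kappa$, a trimming exists: delete all such α from the support.

We now define total sound maps $g_0,g_1,\dots$. Let $g_0$ be any such map, which exists by Lemma 7. Given $g_k$, prescribe values of $g_{k+1}$ by two rules.

**Rule A.** If $h(\{\alpha\})>\kappa$ for every α in the support of $h$, put
$$g_{k+1}(h)=G\bigl(g_k(\sigma_{k,1}h),\dots,g_k(\sigma_{k,n}h)\bigr).$$

**Rule B.** If $h(D)>\kappa$, and $g_k(\sigma_{k,i}h')=\beta$ for all $i$ and all trimmings $h'$ of $h$, put $g_{k+1}(h)=\beta$.

When both rules apply they agree, because $h$ is then a trimming of itself.

**Lemma 9.** *These prescriptions extend to a total sound map $g_{k+1}$.*

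*Proof.* We verify the hypothesis of Lemma 7. Let $H$ be a submeasure on an invariant relation $R$ of arity $r\le d$, and suppose each marginal $h_l$ falls under one of the rules.

Let $T_0$ be the set of $t\in R$ such that $h_l(\{t[l]\})\le6$ for some $l$. Then $H(T_0)\le\kappa<H(R)$. Hence $H'(T)=H(T\setminus T_0)$ is a submeasure, and its marginals $h'_l$ are trimmings of the $h_l$.

Call an index $i$ *exceptional* if $\sigma_{k,i}h_l\ne\sigma_{k,i}h'_l$ for some $h_l$ falling under Rule A. We count these indices.

Fix such an $h_l$ and a set $S$, and put $y=h_l(S)$. If $y=0$, the two submeasures agree at $S$. Otherwise $y>\kappa$, so $h'_l(S)\ge1$. By (4), disagreement at $S$ requires $\theta_{k,i}(j)\in[y-\kappa,y-1]$ for some $j$. By (3), at most three values of $j$ are possible, and each allows at most one $i$. So there are at most $3d\,2^q=m$ exceptional indices.

Define
$$t_i=\begin{cases}(g_k(\sigma_{k,i}h_l))_{l\le r}&\text{if $i$ is exceptional},\\[2pt] (g_k(\sigma_{k,i}h'_l))_{l\le r}&\text{otherwise}.\end{cases}$$
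Soundness of $g_k$, applied to $\sigma_{k,i}H$ or $\sigma_{k,i}H'$, gives $t_i\in R$. Hence $G(t_1,\dots,t_n)\in R$.

At a coordinate falling under Rule A, this tuple has the prescribed value by definition. At a coordinate falling under Rule B, all non-exceptional $t_i$ have the prescribed value, so the tuple has it by (G1). ∎

### 5.3 Settled distributions

Let $N_k(\lambda)$ be the set of submeasures $h$ on $D$ with $|h(S)-M^k\lambda(S)|\le5$ for all $S$. Say that λ is *settled at stage $k$* if $g_k$ is constant on $N_k(\lambda)$.

**Lemma 10.** *If $g_k\equiv\beta$ on $N_k(\lambda)$ and $\|\lambda-\lambda'\|\le M^{-k}/2$, then $g_K\equiv\beta$ on $N_K(\lambda')$ for all $K>k$.*

*Proof.* Let $h\in N_{k+1}(\lambda')$. Then $h(D)\ge M-5>\kappa$. For every trimming $h'$ of $h$, (5) shows that $\sigma_{k,i}h'$ is within $9/2$ of $M^k\lambda'$ on every set. So it lies in $N_k(\lambda)$, and Rule B gives $g_{k+1}(h)=\beta$. Now iterate, with $\lambda'$ in place of λ. ∎

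Fix λ. Call a stage $k$ *regular* if $k\ge2$ and there are no $S,T\subseteq D$ with
$$1<M^k|\lambda(S)-\lambda(T)|<2M .$$
Each pair $S,T$ excludes at most two stages. So at most $N=2+2\cdot4^q$ stages are irregular.

**Lemma 11.** *Suppose all stages in $[a,b]$ are regular. There is a list of patterns, depending only on $\lambda,a,b$ and involving only digits $u_{k,j}$ with $a\le k<b$, such that:*

- *if λ is not settled at stage $b$, then one of the patterns occurs;*
- *their probabilities sum to at most $4nWM^{3-(b-a)}$;*
- *the list has $2^{O(b-a)}$ members and, for rational λ, can be generated in polynomial time per member.*

*Proof.* If $b-a\le2$, take the list containing only the empty pattern. Assume from now on that $b-a\ge3$, and suppose λ is not settled at stage $b$.

**Step 1: notation.** For $k\in[a,b]$, write $S\sim T$ if $M^k|\lambda(S)-\lambda(T)|\le1$. By regularity, this is an equivalence relation that does not depend on $k$. For inequivalent sets the same quantity is at least $2M$.

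Let $B=\{\alpha:\{\alpha\}\not\sim\emptyset\}$. This set is nonempty because $M^2>q$. For the rest of the proof, $S$ and $T$ range over nonempty subsets of $B$.

Let $X_k$ be the box of integer vectors $y=(y_S)_S$ with $|y_S-M^k\lambda(S)|\le5$ for all $S$. Let $J_k$ be the set of integers that occur as coordinates of these vectors. Then:

- $|J_k|\le W$;
- every element of $J_k$ is at least $2M-5$;
- two elements of $J_k$ differ by at most 11 or by at least $2M-10$.

By (5), $\sigma_{k,i}$ maps $X_{k+1}$ into $X_k$, acting coordinatewise.

Identify a submeasure with support $B$ with its vector of values. Define $\gamma_a:X_a\to D$ to be $g_a$ on such submeasures, and arbitrary elsewhere. For $a\le k<b$, put
$$\gamma_{k+1}(y)=G\bigl(\gamma_k(\sigma_{k,1}y),\dots,\gamma_k(\sigma_{k,n}y)\bigr).\tag{6}$$
By Rule A and induction, $\gamma_k$ agrees with $g_k$ on all submeasures in $X_k$.

**Step 2: $\gamma_k$ is nonconstant for $a\le k<b$.** Suppose $\gamma_k\equiv\beta$, and let $h\in N_{k+1}(\lambda)$. We have $h(\{\alpha\})\le6$ for $\alpha\notin B$, and $h(\{\alpha\})\ge2M-5>\kappa$ for $\alpha\in B$.

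So every trimming $h'$ of $h$ has support exactly $B$, and $\sigma_{k,i}h'\in X_k$ by (5). Rule B gives $g_{k+1}(h)=\beta$. Then λ is settled at stage $k+1$, and hence at stage $b$ by Lemma 10. This is a contradiction.

**Step 3: live thresholds.** Put $L_a=J_a$ and
$$L_{k+1}=J_{k+1}\cap\{\theta_{k,i}(j):j\in L_k,\ 1\le i\le n\}.$$
Then $\gamma_k(y)$ depends only on the truth values $[y_S\le j]$ with $j\in L_k$. For $k=a$, these truth values determine $y$. The induction step follows from (4) and (6), since a comparison with an integer outside $J_{k+1}$ is constant on $X_{k+1}$.

By Step 2, $L_k$ is therefore nonempty for $k<b$.

Two children of the same $j$ differ by at least $\kappa\ge12$ and by less than $M$. So at most one of them lies in $J_{k+1}$. In particular, $|L_k|$ is non-increasing.

Let τ be the first $k\in[a,b-2]$ with $|L_k|=1$. If there is none, put $\tau=b-2$. We obtain:

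**(I)** For each $k\in[a,\tau-2]$, two distinct positive integers have stage-$k$ children in $J_{k+1}$.

**Step 4: a single live threshold.** Suppose $\tau<b-2$. Write $L_k=\{j_k\}$ for $\tau\le k\le b-1$, and define $i_k$ by $j_{k+1}=\theta_{k,i_k}(j_k)$.

Say that $T$ is *near* $j_k$ if $|j_k-M^k\lambda(T)|\le5$. All sets near $j_\tau$ lie in a single $\sim$-class $\mathcal S$. Since $j_k=\sigma_{k,i_k}(j_{k+1})$, (5) shows that a set near $j_{k+1}$ is near $j_k$. So at every later stage, all sets near $j_k$ lie in $\mathcal S$, and there is at least one such set.

For $S\notin\mathcal S$, the truth value $[y_S\le j_\tau]$ is constant on $X_\tau$. Hence, for $k=\tau$, there is a function $P_k:\{0,1\}^{\mathcal S}\to D$ with
$$\gamma_k(y)=P_k\bigl(([y_S\le j_k])_{S\in\mathcal S}\bigr)\qquad(y\in X_k).\tag{7}$$

For $y\in X_{k+1}$ and $S\in\mathcal S$, we have $|y_S-j_{k+1}|\le11<\kappa$. So $y_S\le\theta_{k,i}(j_k)$ is true for $i<i_k$ and false for $i>i_k$. By (4) and (6), equation (7) therefore continues to hold up to stage $b-1$ if we define
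$$P_{k+1}(v)=G\bigl(\alpha_k^{\,i_k-1},\ P_k(v),\ \beta_k^{\,n-i_k}\bigr),\qquad \alpha_k=P_k(\mathbf 1),\quad\beta_k=P_k(\mathbf 0).$$

If $\alpha_k=\beta_k$, then $P_{k+1}$ is constant by (G1). So Step 2 gives $\alpha_k\ne\beta_k$ for $\tau\le k\le b-2$. On the other hand,
$$\alpha_{k+1}=G(\alpha_k^{\,i_k},\beta_k^{\,n-i_k}),\qquad \beta_{k+1}=G(\alpha_k^{\,i_k-1},\beta_k^{\,n-i_k+1}).$$
By (G2), these differ only if $i_k=i(\alpha_k,\beta_k)$, and in that case $(\alpha_{k+1},\beta_{k+1})=(\alpha_k,\beta_k)$. Consequently $i_\tau=\dots=i_{b-3}$. We obtain:

**(II)** There are an index $i$ and positive integers $j_\tau,\dots,j_{b-2}$ with $j_{b-2}\in J_{b-2}$ and $j_{k+1}=\theta_{k,i}(j_k)$ for $\tau\le k\le b-3$.

Statement (II) also holds, trivially, when $\tau=b-2$.

**Step 5: counting.** Given $i$ and $j'\geq1$, the equation $j'=\theta_{k,i}(j)$ determines both $j$ and $u_{k,j}$, by division with remainder. For each $\tau\in[a,b-2]$, we list all ways to witness (I) and (II).

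- At each stage in (I), there are at most $(nW)^2$ choices of two children and their indices. Each choice prescribes two distinct digits. Their total probability is at most $(nW/M)^2\le1/(2M)$.
- In (II), there are at most $nW$ choices of $i$ and $j_{b-2}$. Working backwards, each choice prescribes one digit at each of $b-2-\tau$ stages.

The stages in (I) and (II) are disjoint. Writing $s=\tau-a$, the total probability is at most
$$\sum_{s\ge0}(2M)^{1-s}\,nW\,M^{s+2-(b-a)}=4nWM^{3-(b-a)} .$$
The list depends only on the sets $J_k$, and it has the stated size. ∎

**Proof of Theorem 5.** Put
$$\rho_{u,K}(\lambda)=g_K\bigl(S\mapsto\lceil M^K\lambda(S)\rceil\bigr).$$
The function $\lceil M^K\mu\rceil$ is a submeasure with marginals $\lceil M^K\mu_i\rceil$. So soundness of $g_K$ gives (a).

The regular stages in $[0,k]$ form at most $N$ maximal intervals $[a,b]$, and the sum of $b-a$ over them is at least $k-2N$. Let $\mathcal P(\lambda,k)$ consist of all combinations of one pattern from Lemma 11 for each interval. If there are no intervals, it consists of the empty pattern.

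Different intervals use different digits. So the total probability is at most $(4nWM^3)^NM^{2N-k}$, which gives (c). The construction also gives (d).

Suppose no pattern of $\mathcal P(\lambda,k)$ occurs. Then for some interval $[a,b]$, none of its patterns occurs. So λ is settled at stage $b$, and hence at stage $k$. Since $\lceil M^K\lambda'\rceil\in N_K(\lambda')$, and likewise for λ, Lemma 10 gives (b). ∎

## 6. The algorithm

We prove Theorem 1(1). Assume (NU) and (S), and let $r$ bound the arities in Γ.

**The linear program.** For each variable $x$, compute the set $A_x$ of values that it takes in finite-cost assignments. This takes polynomial time by F1, since Rel(Γ) contains all singletons. If some $A_x$ is empty, report infeasibility.

Let $F_e$ and $Z_e$ be the restrictions of $F_{\psi_e}$ and $Z_{\psi_e}$ to the sets $A_x$. Solve the basic LP: find distributions $\lambda_x$ on $A_x$ and $\mu_e$ on $F_e$, with matching marginals, that minimize $\sum_ew_e\mathbb E_{\mu_e}\psi_e$.

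Put $\varepsilon_e=\mu_e(F_e\setminus Z_e)$. Then
$$\Lambda:=\sum_ew_e\varepsilon_e\le\mathrm{OPT}/\delta .$$

**Choice functions.** Form a CSP with a variable $(x,B)$ for each nonempty $B\subseteq A_x$. For each constraint $e$ with scope $(x_i)_i$, and each nonempty $T\subseteq F_e$ with projections $T_i$, impose $F_{\psi_e}$ on $((x_i,T_i))_i$. If $T\subseteq Z_e$, impose $Z_{\psi_e}$ as well.

Giving $(x,B)$ the domain $B$ yields an arc-consistent family. Every finite-cost assignment $z$ gives a guide $(x,B)\mapsto z(x)$. So Lemma 4 applies, and by F1 we can find a solution in polynomial time.

This solution consists of choice functions $\phi_x$ on the sets $A_x$ such that
$$\emptyset\ne T\subseteq R\ \Longrightarrow\ (\phi_{x_i}(T_i))_i\in R\qquad\text{for }R\in\{F_e,Z_e\}.\tag{8}$$
Extend each $\phi_x$ arbitrarily to a choice function on $A$.

**A common domain.** Let Σ be the finite set of all choice functions on $A$, and put $D=\Sigma\times A$. Define a choice function and an NU operation on $D$ as follows.

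- Within a copy $\{\chi\}\times A$, use χ and the NU polymorphism.
- On a set meeting several copies, choose any element.
- On a tuple meeting several copies, return the near-unanimous value if there is one, and the first argument otherwise.

This structure on $D$ depends only on Γ, and hence so do the constants $M$ and $C$ of Theorem 5.

Identify the values of $x$ with the copy $\{\phi_x\}\times A$. By (8), all $F_e$ and $Z_e$ become invariant relations on $D$.

**Choosing the digits.** Let $K\geq 0$ be least with $M^K\ge3C|V|$. For each $e$ with $\varepsilon_e\le1/2$, let $k_e$ be the largest $k\le K$ with $\varepsilon_e\le M^{-k}/2$.

Let $O(x,k)$ be the number of patterns in $\mathcal P(\lambda_x,k)$ that occur in $u$. Put
$$Y=\sum_{e:\ \varepsilon_e\le1/2,\ k_e<K}w_e\sum_{x\in\mathbf x_e}O(x,k_e),\qquad Y'=\sum_xO(x,K).$$
If $k_e<K$, then $M^{-k_e}<2M\varepsilon_e$. So Theorem 5(c) gives
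$$\mathbb EY\le2rCM\Lambda,\qquad\mathbb EY'\le1/3 .$$

Consider $Y/(2\mathbb EY)+Y'$, omitting the first term if $\mathbb EY=0$. Its expectation is less than 1. Since $K$ is logarithmic in $|V|$, Theorem 5(d) expresses it as an explicit weighted sum of polynomially many pattern indicators.

Fix the relevant digits one at a time, never increasing the conditional expectation. In deterministic polynomial time we obtain $u$ with
$$Y'=0,\qquad Y\le4rCM\Lambda .$$

**The output.** *Keep* a constraint $e$ if $\varepsilon_e\le1/2$ and $O(x,k_e)=0$ for all $x\in\mathbf x_e$. Using F1, output an assignment that satisfies $F_e$ for every $e$ and $Z_e$ for every kept $e$.

**Such an assignment exists.** Take $s(x)=\rho_{u,K+1}(\lambda_x)$. By Theorem 5(a), it satisfies every $F_e$.

For a kept $e$, let $\mu'$ be $\mu_e$ conditioned on $Z_e$. Its marginals satisfy
$$\|\mu'_i-\lambda_{x_i}\|\le\varepsilon_e\le M^{-k_e}/2 .$$
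By Theorem 5(b), $s(x_i)=\rho_{u,K+1}(\mu'_i)$ for every $i$. By Theorem 5(a), applied to $\mu'$, the assignment $s$ satisfies $Z_e$.

**The cost.** Constraints with $\varepsilon_e>1/2$ have total weight at most $2\Lambda$. Since $Y'=0$, every constraint with $k_e=K$ is kept. The remaining constraints that are not kept have total weight at most $Y$.

Let $\psi_{\max}$ be the largest finite value in Γ. The output costs at most
$$\psi_{\max}(2+4rCM)\Lambda\ \le\ \frac{\psi_{\max}(2+4rCM)}{\delta}\,\mathrm{OPT}.$$
This completes the proof of Theorem 1. ∎

## 7. The corollaries

**Proof of Corollary 2.** Take the valued language describing MinCostCSP(**A**). The polymorphisms of Rel(Γ) are the conservative polymorphisms of **A**. The selectors are the polymorphisms of **A** that satisfy $c(x_1,\dots,x_k;z)\in\{x_1,\dots,x_k\}$. Apply Theorem 1. ∎

**Proof of Corollary 3.** Here every $F_\psi$ is a full relation, and the $Z_\psi$ are the relations of Δ. A symmetric $k$-ary polymorphism, with a dummy argument $z$ added, is a selector satisfying (1). So Theorem 1(1) gives the "if" direction.

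Conversely, approximability implies (NU) and (S) by Theorem 1. Form an instance with one variable for each nonempty $B\subseteq A$, having domain $B$. For each $R\in\Delta$ and nonempty $T\subseteq R$, impose $R$ on the projections $(T_i)_i$.

This family of domains is arc-consistent, and every assignment is a guide. Lemma 4 gives a solution φ. The operations $\phi(\{x_1,\dots,x_k\})$ are symmetric polymorphisms of all arities. ∎
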